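\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Example}[thm]{Example}
\newtheorem{Problm}[thm]{Problem}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{problem}{\begin{Problm}\rm}{\end{Problm}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cn}{{\mathfrak n}}
\newcommand{\cH}{{\mathcal H}}
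\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lt}{(\!(t)\!)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\begin{document}
\begin{center}
{\Large\bf Lie Contraction Groups over Ultrametric Fields\\[2mm]
and Unipotent Algebraic Groups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
We show that a smooth or analytic Lie group with a contractive
automorphism, over any complete ultrametric field, is the group of
rational points of a split unipotent algebraic group. For groups of
class $C^k$, we find the exact value of~$k$ from which on this holds,
in terms of the eigenvalues of the automorphism. Class $C^1$ already
implies nilpotency and, in positive characteristic, finite exponent,
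with optimal bounds. We also characterize the locally compact
contraction groups which admit a $C^k$-Lie structure in
characteristic~$p$, for finite~$k$. Three problems of Gl\"ockner are
solved along the way.
\end{abstract}
{\footnotesize {\em Classification}: 22E20 (primary), 20G15, 22D05,
26E30, 37P20\\[2mm]
{\em Key words}: Lie group, ultrametric field, positive characteristic,
contraction group, unipotent group, normal form, central series}
\vspace{5mm}

\begin{center}
{\bf\Large Introduction}
\end{center}
An automorphism $\alpha$ of a topological group $G$ is
\emph{contractive} if all of its forward orbits converge to~$1$; one
then calls $(G,\alpha)$ a \emph{contraction group}. We speak of a
\emph{$C^k$-Lie contraction group} if $G$ is a finite-dimensional
$C^k$-Lie group and $\alpha$ is a $C^k$-diffeomorphism. Here
$k\in\N\cup\{\infty,\omega\}$, and $C^\omega$ means analytic. Over $\R$,
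such groups were described by Siebert~\cite{Sie}. Over $\Q_p$, they are
unipotent algebraic groups, by a theorem of Wang~\cite{Wan}.

Less is known in positive characteristic, where there is no exponential
map. Gl\"ockner \cite[Theorems A and B]{CON} proved that a $C^1$-Lie
contraction group over a \emph{local} field of characteristic $p$ is
solvable and of finite exponent, and that a \emph{$C^2$}-Lie contraction
group over a complete ultrametric field is nilpotent. Later, Gl\"ockner
and Willis~\cite{NIL} showed that all locally pro-$p$ contraction groups
are nilpotent (see \cite{Bea} for a short proof). This gives nilpotency
in class $C^1$ if the field is locally compact. None of these results
determines the groups, as Wang's theorem does. The purpose of this
article is to supply such a determination, and to find its exact range
of validity.

Let $\K$ be a complete ultrametric field. The \emph{weights} of a linear
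automorphism of a finite-dimensional $\K$-vector space $E$ are the numbers
$-\log|\lambda|$, for $\lambda$ an eigenvalue in an algebraic closure.
They give a decomposition $E=\bigoplus_w E_w$. The automorphism is
contractive if and only if its weights are positive. If these are
$w_1<\cdots<w_m$, we call
\[
s\;:=\;w_m/w_1
\]
its \emph{spread}. The weights and spread of a Lie contraction group
$(G,\alpha)$ are those of the tangent map $L(\alpha)$ on $\cg=L(G)$.

Our first result needs neither local compactness nor second derivatives.

\medskip\noindent
{\bf Theorem A.} \emph{Let $(G,\alpha)$ be a $C^k$-Lie contraction group
over $\K$, with $k\geq1$ and weights $w_1<\cdots<w_m$. Then $G$ has a
central series
\begin{equation}\label{series}
G=G_1\,\triangleright\,G_2\,\triangleright\,\cdots\,
\triangleright\,G_{m+1}=\{1\}
\end{equation}
of $\alpha$-stable $C^k$-Lie subgroups such that $G_j/G_{j+1}$ is
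$C^k$-isomorphic to the vector group $\cg_{w_j}$, with $\alpha$ acting
as the linear map $L(\alpha)$. In particular, $G$ is nilpotent of class
at most $m$. If $\car(\K)=p>0$, then the exponent of $G$ divides $p^m$.}

\medskip
In characteristic $p$, both bounds are attained in class $C^1$ for every
prescribed $L(\alpha)$ (Examples \ref{band} and~\ref{carry}). Theorem~A
shows that Lie contraction groups in positive characteristic are always
torsion groups, and it yields the classification of the simple ones
(Corollary~\ref{simple}). This solves Problems 6.6 and~6.4
of~\cite{CON}.

We call a $C^k$-Lie contraction group $(G,\alpha)$ \emph{algebraic} if
there are a $C^k$-diffeomorphism $G\to\K^d$ with $1\mto0$ and numbers
$0<v_1\leq\cdots\leq v_d$ with the following property: multiplication,
inversion, $\alpha$ and $\alpha^{-1}$ become polynomial maps whose $i$-th
components are homogeneous of degree $v_i$, when the $j$-th coordinate is
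given degree~$v_j$. Then $G$ is the group of $\K$-points of a split
unipotent algebraic group (see~{\bf\ref{split}}). We say that $\K$ has
\emph{mixed characteristic} if $0<|p|<1$ for some prime~$p$, and
\emph{equal characteristic} otherwise. The following is our main result.

\medskip\noindent
{\bf Theorem B.} \emph{Let $k\in\N\cup\{\infty,\omega\}$, and let $A$ be
a contractive linear automorphism, of spread~$s$, of a finite-dimensional
$\K$-vector space $E\neq\{0\}$. The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{Every $C^k$-Lie contraction group $(G,\alpha)$ over $\K$
with $(L(G),L(\alpha))\cong(E,A)$ is algebraic.}
\item[(b)] \emph{Every such $G$ is, as an abstract group, linear over
some field.}
\item[(c)] \emph{$k\geq s$, or $\K$ has mixed characteristic.}
\end{itemize}

Thus Wang's theorem holds for smooth and analytic groups over every
complete ultrametric field. In these classes, morphisms are algebraic as
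well. Let $\mathbb{CUG}_\K$ be the category of pairs $(\bU,a)$, where
$\bU$ is a split unipotent $\K$-group and $a$ is a $\K$-automorphism which
acts locally finitely on the augmentation ideal of $\K[\bU]$, with all
eigenvalues of absolute value~$<1$. Morphisms are equivariant
$\K$-homomorphisms.

\medskip\noindent
{\bf Theorem C.} \emph{For $k\in\{\infty,\omega\}$, the functor
$(\bU,a)\mto(\bU(\K),a)$ is an equivalence from $\mathbb{CUG}_\K$ to the
category of $C^k$-Lie contraction groups over~$\K$ and equivariant
$C^k$-homomorphisms.}

\medskip
In characteristic $0$, analytic contraction groups correspond to Lie
algebras with a contractive automorphism \cite[Section~5]{CON}.
Theorem~C replaces this correspondence in characteristic~$p$. There the
Lie algebra does not determine the group \cite[Example~6.7]{CON}, and it
need not come from a group at all: Example~\ref{noint} answers
Problem~6.8 of~\cite{CON} in the negative.

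For finite $k$ there are many more groups. Over local fields, we can say
exactly which.

\medskip\noindent
{\bf Theorem D.} \emph{Let $p$ be a prime, $(G,\alpha)$ be a totally
disconnected, locally compact contraction group, and $U$ be a compact open
subgroup with $\alpha(U)\sub U$. The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$(G,\alpha)$ can be made a $C^1$-Lie contraction group
over some local field of characteristic~$p$.}
\item[(b)] \emph{For each $k\in\N$, it can be made a $C^k$-Lie contraction
group over $\F_p(\!(X)\!)$.}
\item[(c)] \emph{The exponent of $G$ is a power of $p$, and there is
$C\in\N$ such that}
\begin{equation}\label{tame}
u\,\alpha^{Cn}(U)\,u^{-1}\sub\alpha^n(U)\quad
\mbox{\emph{for all $u\in U$ and $n\in\N$.}}
\end{equation}
\end{itemize}
The Lie structures here are compatible with the given topology.
Condition (\ref{tame}) is not automatic (Example~\ref{wild}).

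In place of the stable manifolds used in \cite{CON}, we work with
functions on $G$ whose $\alpha$-translates span a finite-dimensional
space. The idea comes from the normal form theory of contractions, due to
Poincar\'e, Dulac and Sternberg \cite{Ste}; see \cite{HY} for analytic
maps over ultrametric fields, and \cite{KS} for the principle that maps
commuting with a normal form are polynomial. In complex geometry, Ornea
and Verbitsky \cite{OV1,OV2} use such functions to give an algebraic
structure to a variety with a contraction (see also \cite{Mor}). We need a
version for finite differentiability and arbitrary characteristic, which
is proved in Section~\ref{sechom}. It reaches the endpoint $k=s$ because
an ultrametric series converges as soon as its terms tend to zero. The
constructions in Section~\ref{secbuild} are related to the non-analytic
Lie groups of \cite{NOA} and to the equivariant sections and cocycles
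of~\cite{DEC}. The theorems of \cite{SIM} and \cite{NIL} are used only for
Theorem~D.

\section{General conventions and facts}\label{secgen}

\begin{numba}
{\bf Fields and manifolds.}
Throughout, $\K$ is complete with respect to a non-trivial ultrametric
absolute value, and $\bO=\{z\in\K\colon|z|\leq1\}$. We use the $C^k$-maps
of \cite{BGN}, with the conventions of \cite[1.2]{CON}. Thus a continuous
map $g$ is $C^k$, for $k\in\N$, if $(g(x+ty)-g(x))/t$ extends to a
$C^{k-1}$-map $g^{[1]}(x,y,t)$. Such maps are locally Lipschitz, and the
inverse and implicit function theorems hold for them (see \cite{IM2},
and \cite{Ser} for $k=\omega$). The symbols $\infty$ and $\omega$ exceed
all real numbers. Near the identity of a Lie group we calculate in a chart
with $1\mto0$, and $\|x\|$ denotes the norm of the image of~$x$. A change
of chart or norm alters $\|x\|$ near $1$ by a bounded factor. A function
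$g$ is \emph{$\ell$-flat} if $g(x)=o(\|x\|^\ell)$ as $\|x\|\to0$; this
includes vanishing at the base point.
\end{numba}

\begin{numba}\label{weights}
{\bf Weights.}
Let $A$ be a linear automorphism of a finite-dimensional space~$E$. Then
$E=\bigoplus_{w\in\R}E_w$, where $E_w$ is the largest $A$-stable subspace
on which all eigenvalues have absolute value $e^{-w}$. There is an
\emph{adapted} ultrametric norm, for which
\[
\|x\|=\max_w\|x_w\|\qquad\mbox{and}\qquad\|Ax_w\|=e^{-w}\|x_w\|
\]
whenever $x=\sum_w x_w$ with $x_w\in E_w$ (see \cite[3.2]{CON} and
\cite[Proposition~2.4]{FIN}). Equivariant linear maps preserve weight
spaces, and surjective ones are surjective on each weight space. Weights
add under tensor products.
\end{numba}

\begin{numba}\label{orbits}
{\bf Orbits near the identity.}
Let $(G,\alpha)$ be a $C^1$-Lie contraction group. If $G$ is discrete,
then it is trivial, and we disregard this case. The weights of
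$A:=L(\alpha)$ are positive \cite[1.5]{CON}. We include the short argument.

Take a chart with values in $\cg$ and tangent map $\id$ at $1$, and an
adapted norm. Since $x^{-1}y=y-x+o(\|(x,y)\|)$, every small ball $V$ is an
open subgroup. The countably many translates of the closed subgroup
$V_-:=\bigcap_{n\geq0}\alpha^{-n}(V)$ by powers of $\alpha$ cover~$G$. By
Baire's theorem, $V_-$ is open. Choose $V$ so small that
$\|\alpha(x)-Ax\|<\|x\|$ for $0\neq x\in V$, and suppose that the least
weight $w$ is $\leq0$. If $x\in V$ and $\|x\|=\|x_w\|>0$, then
$y:=\alpha(x)$ satisfies $\|y\|=\|y_w\|\geq\|x\|$. So the orbit of a
non-zero element of $V_-\cap\cg_w$ stays in $V$ and does not tend to~$0$,
a contradiction.

If $w_1$ is the least weight, then $\alpha(x)=Ax+o(\|x\|)$ and the
ultrametric inequality give
\begin{equation}\label{decay}
\|\alpha^n(x)\|\leq e^{-nw_1}\|x\|\quad
\mbox{for all $x$ near $1$ and $n\geq0$.}
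\end{equation}
\end{numba}

\begin{numba}
{\bf Difference quotients.}
For $g\colon\bO^d\to\K$ and $(x,t)\in\bO^{d+1}$, let $x'$ be $x$ with its
$i$-th entry replaced by $t$, and put
\[
\Delta_ig(x,t):=\frac{g(x')-g(x)}{t-x_i}\quad\mbox{if $t\neq x_i$.}
\]
For $k\in\N$, a continuous function $g$ is $C^k$ if and only if each
$\Delta_ig$ extends to a $C^{k-1}$-function on $\bO^{d+1}$
(cf.\ \cite{CMP}). Indeed, $\Delta_ig(x,t)$ is the value of $g^{[1]}$ at
$x$, the $i$-th unit vector and $t-x_i$. Conversely, $g^{[1]}$ is recovered
from
\begin{equation}\label{tele}
g(y)-g(x)=\sum_{i=1}^d(y_i-x_i)\,
\Delta_ig(y_1,\ldots,y_{i-1},x_i,\ldots,x_d;\,y_i).
\end{equation}
Write $\Delta_Ig$ for an iterated difference quotient of order $|I|$, and
let $\|g\|_k$ be the maximum of the supremum norms of the $\Delta_Ig$ with
$0\leq|I|\leq k$. The $C^k$-functions with $\|g\|_k<\infty$ form an
ultrametric Banach space $BC^k$, since the relations defining the
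$\Delta_Ig$ survive uniform limits. We let $BC^\omega$ be the space of
power series whose coefficients tend to~$0$, and $\|g\|_\omega$ be the
largest absolute value of a coefficient. For maps to $\K^q$ we take the
maximum over the components. Finally, $g_c(x):=g(cx)$ for
$c\in\K^\times$.
\end{numba}

\begin{la}\label{calc}
Let $k\in\N\cup\{\omega\}$. In {\rm(a)} and {\rm(b)}, let $g,h\in BC^k$ be
functions on $\bO^d$, and let $\phi\colon\bO^{d'}\to\K^d$ satisfy
$\|\phi\|_k\leq1$. In {\rm(c)} and {\rm(d)}, let $g$ be $C^k$ near
$0\in\K^d$, and let $\ell\leq k$ be a non-negative integer.
\begin{itemize}
\item[\rm(a)] $\|gh\|_k\leq\|g\|_k\|h\|_k$ and
$\|g\circ\phi\|_k\leq\|g\|_k$.
\item[\rm(b)] If $g(0)=0$, then $\|g\circ\phi\|_k\leq\|g\|_k\|\phi\|_k$.
\item[\rm(c)] There is a unique polynomial $P$ of degree $\leq\ell$ such
that $g-P$ is $\ell$-flat.
\item[\rm(d)] If $g$ is $\ell$-flat, then $\|g_c\|_k=o(|c|^\ell)$ as
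$c\to0$.
\end{itemize}
\end{la}
\begin{proof}
For power series all assertions are immediate, so let $k$ be finite.

We prove (a) by induction, starting from the trivial case $k=0$.
Coordinate functions have norm $1$. By the inductive hypothesis,
substituting $x$ or $x'$ into a function therefore does not increase
$\|.\|_{k-1}$. The first inequality follows from
\[
\Delta_i(gh)(x,t)=\Delta_ig(x,t)\,h(x)+g(x')\,\Delta_ih(x,t).
\]
By (\ref{tele}), we have
$\Delta_i(g\circ\phi)=\sum_j\Delta_i\phi_j\cdot((\Delta_jg)\circ\psi_{ij})$,
where each component of $\psi_{ij}(x,t)$ has the form $\phi_l(x)$ or
$\phi_l(x')$. Hence
$\|\Delta_i(g\circ\phi)\|_{k-1}\leq\|\phi\|_k\|g\|_k$. This completes the
induction. It also proves (b), as (\ref{tele}) gives
$|g(y)|\leq\|g\|_1\|y\|$ if $g(0)=0$.

(c) By (\ref{tele}), $g(y)=g(0)+\sum_iy_ig_i(y)$ near $0$ with $g_i$ of
class $C^{k-1}$. Existence follows by induction on $\ell$. Uniqueness
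follows by restricting to lines through~$0$.

(d) We have $\Delta_I(g_c)(x)=c^{|I|}(\Delta_Ig)(cx)$. If
$\ell<|I|\leq k$, this is $o(|c|^\ell)$ uniformly in $x$, since
$\Delta_Ig$ is bounded near~$0$. For $|I|\leq\ell$, it suffices to show
that $\Delta_Ig$ is $(\ell-|I|)$-flat. Choose $a\in\bO^{d+|I|}$ with
pairwise distinct entries. Then $\Delta_I(g_c)(a)$ is a linear combination
of finitely many values $g(cb)$, where the coefficients and the points $b$
do not depend on~$c$. Thus $(\Delta_Ig)(ca)=o(|c|^{\ell-|I|})$, and so
$\Delta_Ig(0)=0$. For $|I|=\ell$, flatness now follows from continuity.
For smaller $|I|$ it follows by downward induction, applying (\ref{tele})
to $\Delta_Ig$ with $x=0$.
\end{proof}

The next lemma will provide non-algebraic examples. For functions of one
variable, compare \cite[\S29]{Sch}.

\begin{la}\label{hoelder}
Let $k\in\N$ and $\sigma>k$. If $g\colon\bO^d\to\K$ satisfies
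$|g(x)-g(y)|\leq C\|x-y\|^\sigma$ for all $x,y$, then $g$ is $C^k$.
\end{la}
\begin{proof}
For $0<|c|\leq1$ and a $C^j$-function $h$ on a unit polydisc, let $N_j(h)$
be the supremum of the norms $\|x\mto h(a+cx)\|_j$ over all points $a$ of
the polydisc. By Lemma~\ref{calc}\,(a), each of these norms depends only on
the coset of $a$ modulo~$c$. We claim that
\[
N_{j-1}(\Delta_ih)\leq|c|^{-1}N_j(h).
\]
Consider the function $(x,t)\mto\Delta_ih(a+cx,b+ct)$. If
$|b-a_i|\leq|c|$, we may take $b=a_i$, and the function is $c^{-1}$ times
$\Delta_i$ of $x\mto h(a+cx)$. Otherwise it is a quotient with numerator
of norm $\leq N_j(h)$ and denominator $b-a_i+c(t-x_i)$. By the geometric
series, the reciprocal of the denominator has norm
$\leq|b-a_i|^{-1}<|c|^{-1}$. This proves the claim. Iterating it, we get
$\|h\|_k\leq|c|^{-k}\|h\|_0$ for each bounded $h$ which is constant on the
cosets of $c\bO^d$.

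Now fix $0<|c|<1$. Let $g_n$ be constant on each coset of $c^n\bO^d$ and
agree with $g$ at some point of it. Then $g_n\to g$ uniformly, and
\[
\|g_n-g_{n-1}\|_k\leq C\,|c|^{-nk}|c|^{(n-1)\sigma}\to0.
\]
So $(g_n)$ converges in $BC^k$.
\end{proof}

\section{Homogeneous functions}\label{sechom}

Let $(G,\alpha)$ be a $C^k$-Lie contraction group with least weight $w_1$.
Then $\alpha^*h:=h\circ\alpha$ defines an automorphism of the algebra of
$C^k$-functions $G\to\K$. We call $h$ \emph{homogeneous of weight $v$} if
it lies in a finite-dimensional $\alpha^*$-stable subspace on which
$\alpha^*$ has no weight other than~$v$. These functions form a vector
space $\cH_v(G)$, and $\cH_v(G)\cH_{v'}(G)\sub\cH_{v+v'}(G)$. Pulling back
along an equivariant $C^k$-map between Lie contraction groups preserves
homogeneity and weight. If $v\neq0$, the elements of $\cH_v(G)$ vanish
at~$1$, because evaluation at $1$ is $\alpha^*$-invariant.

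For an integer $1\leq\ell\leq k$, let $J^\ell$ be the algebra of
$C^k$-functions on $G$ modulo those which are $\ell$-flat at~$1$. The class
of $h$ is its \emph{$\ell$-jet}. Functions on a small ball extend by zero
to~$G$. By Lemma~\ref{calc}\,(c), any chart at $1$ therefore identifies
$J^\ell$ with $\K[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^{\ell+1}$. The map
$\alpha^*$ induces an automorphism of $J^\ell$, with weight spaces
$J^\ell_v$.

\begin{prop}\label{jets}
If $v\leq\ell w_1$, then taking $\ell$-jets is a bijection
$\cH_v(G)\to J^\ell_v$.
\end{prop}
\begin{proof}
Put $\rho:=e^{-w_1}$. If $T$ is a matrix whose only weight is $v$, then
\begin{equation}\label{Tbound}
\|T^{-n}\|=O(e^{nv})=O(\rho^{-n\ell}).
\end{equation}

\emph{Injectivity.} A non-zero $\ell$-flat element of $\cH_v(G)$ would
generate a finite-dimensional $\alpha^*$-stable space of $\ell$-flat
functions. A basis of this space gives a non-zero $\ell$-flat map
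$h\colon G\to\K^q$ with $h\circ\alpha=Th$, where $T$ has only the
weight~$v$. But (\ref{decay}) and (\ref{Tbound}) give
$h(x)=T^{-n}h(\alpha^n(x))\to0$ for each $x\in G$.

\emph{Surjectivity.} Choose a $C^k$-map $u\colon G\to\K^q$ such that the
jets of its components form a basis of $J^\ell_v$. Then
$g:=u\circ\alpha-Tu$ is $\ell$-flat for some matrix $T$ whose only weight
is~$v$. Put
\begin{equation}\label{limit}
h:=\lim_{n\to\infty}T^{-n}\,u\circ\alpha^n
=u+\sum_{n=0}^\infty T^{-n-1}\,g\circ\alpha^n.
\end{equation}
By (\ref{decay}) and (\ref{Tbound}), the terms of the series tend to $0$
at each point, so $h$ is defined on~$G$. The same estimates show that the
terms are $o(\|x\|^\ell)$ as $x\to1$, uniformly in~$n$. Hence $h-u$ is
$\ell$-flat. Clearly $h\circ\alpha=Th$. It remains to show that $h$ is
$C^k$. As $h=T^{-n}h\circ\alpha^n$, it suffices to do so near~$1$. We may
assume $k\neq\infty$, since that case follows from the finite ones.

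In a chart with values in $\K^d$, write $\alpha(x)=Ax+R(x)$ with $A$ linear
and $R$ being $1$-flat. Choose $C\geq1$ such that $\|A^n\|\leq C\rho^n$ for
all $n\geq0$, with respect to the maximum norm. Rescaling the chart
replaces $R$ with $c^{-1}R_c$. By Lemma~\ref{calc}\,(d), we may thus assume
that $R$ is defined on $\bO^d$ and $\|R\|_k\leq\rho/C$. Pick $\ve\in\K$ with
$0<|\ve|\leq1/C$ and put $\phi_n(x):=\alpha^n(\ve x)$ for $x\in\bO^d$. The
formula
\[
\phi_n=\ve A^n+\sum_{j=0}^{n-1}A^{n-1-j}\,R\circ\phi_j
\]
and Lemma~\ref{calc}\,(b) show by induction that $\phi_n$ takes values in
$\bO^d$ and that $\|\phi_n\|_k\leq\rho^n$. Choose $c_n\in\K$ with
$\rho^n\leq|c_n|=O(\rho^n)$. For large $n$, Lemma~\ref{calc}\,(a) and~(d)
give
\[
\|g\circ\phi_n\|_k=\|g_{c_n}\circ(c_n^{-1}\phi_n)\|_k
\leq\|g_{c_n}\|_k=o(\rho^{n\ell}).
\]
By (\ref{Tbound}), $T^{-n-1}g\circ\phi_n\to0$ in the ultrametric Banach
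space $BC^k$. So a tail of the series (\ref{limit}), composed with
$x\mto\ve x$, converges in that space. Thus $h$ is $C^k$ on $\ve\bO^d$.
\end{proof}

\section{Proof of Theorem A}\label{secA}

Apply Proposition~\ref{jets} with $\ell=1$ and $v=w_1$. Since
$J^1=\K\oplus\cg^*$, the differential at $1$ is an equivariant isomorphism
from $\cH_{w_1}(G)$ onto $(\cg_{w_1})^*$. Evaluation of functions therefore
defines a $C^k$-map
\[
\pi_1\colon G\to\cH_{w_1}(G)^*\cong\cg_{w_1}
\quad\mbox{with}\quad\pi_1\circ\alpha=L(\alpha)\circ\pi_1,
\]
whose tangent map at $1$ is the projection onto $\cg_{w_1}$.

For $h\in\cH_{w_1}(G)$, the function $(x,y)\mto h(xy)-h(x)-h(y)$ belongs to
$\cH_{w_1}(G\times G)$ and has zero $1$-jet. The least weight of
$\alpha\times\alpha$ is $w_1$, so this function vanishes by
Proposition~\ref{jets}. Thus $\pi_1$ is a homomorphism. It is a submersion
at $1$, hence everywhere. Its image is open and $L(\alpha)$-stable, hence
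all of $\cg_{w_1}$. Its kernel $G_2$ is an $\alpha$-stable $C^k$-Lie
subgroup with $L(G_2)=\bigoplus_{j\geq2}\cg_{w_j}$.

Repeating the construction, we obtain $\alpha$-stable $C^k$-Lie subgroups
$G_j$ and equivariant surjective homomorphisms
$\pi_j\colon G_j\to\cg_{w_j}$ which are $C^k$-submersions with kernel
$G_{j+1}$. The contraction group $G_{m+1}$ is discrete and thus trivial.

To see that the series is central, we first note that
\begin{equation}\label{rate}
\|\alpha^n(x)\|\asymp e^{-nw_j}\quad\mbox{as $n\to\infty$, for each
$x\in G_j\setminus G_{j+1}$.}
\end{equation}
Since $G_j$ is a submanifold, we may check this in a chart of $G_j$. The
upper bound is (\ref{decay}) for $G_j$. The lower bound holds because
$\pi_j$ is Lipschitz near $1$ and
$\|\pi_j(\alpha^n(x))\|=e^{-nw_j}\|\pi_j(x)\|$.

In a chart, the commutator map $f(x,y)=xyx^{-1}y^{-1}$ is $C^1$ and
satisfies $f(x,0)=f(0,y)=0$. Apply (\ref{tele}) to $f(x,y)-f(x,0)$. The
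difference quotients which occur are continuous and vanish at the origin.
Hence
\[
\|f(x,y)\|=o(\|y\|)\quad\mbox{as $(x,y)\to(0,0)$.}
\]
Now let $x\in G$, $y\in G_j$ and $z:=xyx^{-1}y^{-1}$. Then
$\alpha^n(z)=f(\alpha^n(x),\alpha^n(y))$, whence
$\|\alpha^n(z)\|=o(e^{-nw_j})$. By (\ref{rate}), $z$ cannot lie in
$G_i\setminus G_{i+1}$ for any $i\leq j$. So $z\in G_{j+1}$, and
(\ref{series}) is central. If $\car(\K)=p>0$, each factor has exponent $p$,
and thus $x^{p^m}=1$ for all $x\in G$.\Punkt

Following \cite{CON}, a non-trivial $C^k$-Lie contraction group is
\emph{simple} if it has no $\alpha$-stable normal $C^k$-Lie subgroups other
than $\{1\}$ and itself.

\begin{cor}\label{simple}
For each $k\geq1$, the simple $C^k$-Lie contraction groups over $\K$ are
represented, without repetition, by the vector groups $\K[T]/(f)$ with
multiplication by $T$, where $f$ runs through the monic irreducible
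polynomials with $0<|f(0)|<1$.
\end{cor}
\begin{proof}
If $(G,\alpha)$ is simple, then $G_2=\{1\}$. So
$(G,\alpha)\cong(\cg,L(\alpha))$, and $L(\alpha)$ acts irreducibly. All
roots of its irreducible characteristic polynomial $f$ have the same
absolute value, so contractivity means $|f(0)|<1$. Conversely, an
$\alpha$-stable Lie subgroup of $\K[T]/(f)$ has a $T$-stable tangent space.
It is therefore discrete or open, hence trivial or the whole group.
Finally, $f$ is determined by $L(\alpha)$.
\end{proof}

\section{Contractible Lie groups as algebraic groups}\label{secalg}

In this section, we prove the implications
(c)$\Rightarrow$(a)$\Rightarrow$(b) of Theorem~B, and Theorem~C.

\begin{numba}\label{split}
Suppose that $(G,\alpha)$ is algebraic in the sense of the introduction.
Its polynomial operations make affine $d$-space an algebraic group $\bU$
over $\K$, as $\K$ is infinite. Since $0$ is the neutral element,
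\[
(xy)_i=x_i+y_i+P_i(x,y),
\]
where each monomial of $P_i$ contains both an $x$-variable and a
$y$-variable. By homogeneity, $P_i$ involves only variables of degree less
than~$v_i$. So the subgroups defined by $x_1=\cdots=x_i=0$ form a central
series with factors $\mathbb G_a$, and $\bU$ is split unipotent. In
particular, $G=\bU(\K)$ is linear. This proves (a)$\Rightarrow$(b).
\end{numba}

By \emph{homogeneous coordinates} on a Lie contraction group $(G,\alpha)$,
we mean functions $h_i\in\cH_{v_i}(G)$, with $v_1\leq\cdots\leq v_d$, whose
differentials at $1$ form a basis of $\cg^*$. The $v_i$ are then the
weights of $L(\alpha)$, counted with multiplicity.

\begin{prop}\label{coords}
Let $(G,\alpha)$ be a $C^k$-Lie contraction group of spread $s\leq k$. Then
homogeneous coordinates exist, and any system $h=(h_1,\ldots,h_d)$ of them
has the following properties.
\begin{itemize}
\item[\rm(a)] If $v/w_1\leq k$, then the monomials $h^\nu$ with
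$\sum_i\nu_iv_i=v$ form a basis of $\cH_v(G)$.
\item[\rm(b)] $h\colon G\to\K^d$ is a $C^k$-diffeomorphism.
\end{itemize}
\end{prop}
\begin{proof}
Choose an integer $\ell$ with $s\leq\ell\leq k$. For each weight $w_j$, the
map $J^\ell_{w_j}\to J^1_{w_j}=(\cg_{w_j})^*$ is onto, and
$w_j\leq\ell w_1$. So Proposition~\ref{jets} provides homogeneous
coordinates.

(a) Now choose an integer $1\leq\ell\leq k$ with $v\leq\ell w_1$. As $h$
restricts to a chart at $1$, the jets of the $h^\nu$ with $|\nu|\leq\ell$
form a basis of $J^\ell$. The jet of $h^\nu$ has weight $\sum_i\nu_iv_i$,
and every monomial of weight $v$ satisfies $|\nu|\leq\ell$. Hence the jets
of the monomials of weight $v$ form a basis of $J^\ell_v$. Apply
Proposition~\ref{jets}.

(b) We have $v_i/w_1\leq k$ for all $i$. By (a), there are polynomial maps
$Q$ and $Q'$, with $i$-th components homogeneous of degree $v_i$, such that
$h\circ\alpha=Q\circ h$ and $h\circ\alpha^{-1}=Q'\circ h$. Since $h(G)$ has
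non-empty interior, $Q'=Q^{-1}$. The map $P\mto P\circ h$ identifies the
polynomials of degree $v_i$ with $\cH_{v_i}(G)$, and composition with $Q$
corresponds to $\alpha^*$. As $v_i>0$, the $i$-th component of $Q^n$ tends
to $0$ in this finite-dimensional space. Thus $Q^n(z)\to0$ for every
$z\in\K^d$.

Let $h$ map the open identity neighbourhood $V$ diffeomorphically onto the
open set $W\ni0$, and use the identity $h=Q^{-n}\circ h\circ\alpha^n$. Any
two points of $G$ are moved into $V$ by a common power of $\alpha$, so $h$
is an injective local diffeomorphism. Any point of $\K^d$ is moved into $W$
by a power of $Q$, so $h$ is surjective.
\end{proof}

\noindent{\bf Proof of (c)$\Rightarrow$(a) in Theorem B.}
Suppose first that $k\geq s$, and identify $G$ with $\K^d$ by homogeneous
coordinates. We have just seen that $\alpha^{\pm1}$ have the required form.
The functions $h_i(x)$ and $h_i(y)$ are homogeneous coordinates on
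$G\times G$, which has the same weights as~$G$. Multiplication and
inversion are equivariant. So $(x,y)\mto h_i(xy)$ lies in
$\cH_{v_i}(G\times G)$, and $x\mto h_i(x^{-1})$ lies in $\cH_{v_i}(G)$. By
Proposition~\ref{coords}\,(a), both are homogeneous polynomials of
degree~$v_i$. Hence $(G,\alpha)$ is algebraic.

Now let $k\geq1$ be arbitrary and $0<|p|<1$ for a prime $p$, so that
$\car(\K)=0$. For $\K=\Q_p$ the assertion follows from \cite{ANA} and
\cite{Wan}; the next argument covers all such fields. The factors of the
central series (\ref{series}) are $\Q$-vector spaces. By induction along
the series, each power map $P_n\colon x\mto x^n$ with $n\in\N$ is
bijective. It is a local diffeomorphism at $1$ and commutes with $\alpha$,
so it is a $C^k$-diffeomorphism of~$G$.

We use the Mal'cev correspondence (see \cite[\S10.1]{Khu}): a nilpotent
group with bijective power maps is a nilpotent Lie algebra over $\Q$ in
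which $nx=x^n$, the group law is the Baker--Campbell--Hausdorff product,
and $x+y$ and $[x,y]$ are given by fixed finite expressions in products,
inverses and roots. In our case, the sum and bracket are therefore $C^k$,
and $\alpha$ preserves both.

The map $P_p$ is a $C^k$-automorphism of $(G,+)$ with tangent map
$p\cdot\id$. It contracts a neighbourhood of the identity and commutes with
$\alpha$, so it is contractive. It has a single weight. By Theorem~A,
$(G,+)$ is $C^k$-isomorphic to a $\K$-vector space. An additive $C^1$-map
$f$ between such spaces is linear, because
$f(x)=p^{-n}f(p^nx)\to f'(0)x$. Thus $\alpha$ is linear and the bracket is
bilinear. The bracket adds weights. So the Baker--Campbell--Hausdorff
product is polynomial and homogeneous in linear coordinates adapted to the
weight spaces, and $(G,\alpha)$ is algebraic.\Punkt

\noindent{\bf Proof of Theorem C.}
Let $(\bU,a)$ be an object of $\mathbb{CUG}_\K$. As a variety, $\bU$ is an
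affine space. So $G:=\bU(\K)$ is an analytic Lie group, and it is Zariski
dense in~$\bU$. The augmentation ideal is spanned by homogeneous functions
of positive weight. Each of its elements thus tends to $0$ along the
forward orbits of $a$, whence $a$ is contractive. This ideal maps onto
$\cg^*$, so it contains a system of homogeneous coordinates.
Proposition~\ref{coords}\,(a) applies to all $v$, and gives
\[
\K[\bU]=\bigoplus_v\cH_v(G).
\]
An equivariant $C^k$-homomorphism pulls homogeneous functions back to
homogeneous functions. It therefore comes from a unique morphism of
varieties, which is an equivariant homomorphism by density. So the functor
is full and faithful.

Given any $C^k$-Lie contraction group $(G,\alpha)$, homogeneous coordinates
and {\bf\ref{split}} provide a pair $(\bU,a)$ with
$(\bU(\K),a)\cong(G,\alpha)$. Its augmentation ideal is
$\bigoplus_{v>0}\cH_v(G)$, so it is an object of $\mathbb{CUG}_\K$.\Punkt

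We also obtain a counterpart for groups of the description of contractible
Lie algebras by $\N$-gradations in \cite[Proposition~3.1]{CON}.

\begin{cor}
Let $k\in\{\infty,\omega\}$. A $C^k$-Lie group over $\K$ has a contractive
$C^k$-automorphism if and only if it is isomorphic to $\K^d$ with
polynomial group operations which are homogeneous for some positive integer
degrees $v_1,\ldots,v_d$.
\end{cor}
\begin{proof}
Homogeneity of given polynomial operations amounts to finitely many
homogeneous linear equations in the $v_i$, with integer coefficients. If
these have a positive real solution, they have one in positive integers.
Conversely, $(x_i)_i\mto(c^{v_i}x_i)_i$ is a contractive automorphism if
$0<|c|<1$.
\end{proof}

\section{From contraction groups to Lie groups of class {\boldmath$C^k$}}
\label{secbuild}

We now construct Lie contraction groups of finite class of
differentiability. This will finish the proof of Theorem~B and prove
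Theorem~D.

Let $\F$ be a prime field. Give $\F\Lt$ the absolute value which is trivial
on $\F$ and has $|t|=e^{-1}$. A \emph{triangular law of H\"older exponent
$\gamma>0$} is a group law $*$ on $\F\Lt^n$, with neutral element $0$, for
which multiplication by $t$ is an automorphism and
\[
(f*g)_j=f_j+g_j+\eta_j(f,g).
\]
Here $\eta_1=0$, and $\eta_j$ is required to depend only on the $f_i$ and
$g_i$ with $i<j$ and to be H\"older continuous of exponent $\gamma$ on
bounded sets.

\begin{prop}\label{build}
Let $\K$ have equal characteristic and prime field $\F$. Let $*$ be a
triangular law of H\"older exponent $\gamma$ on $\F\Lt^n$, and let $k\in\N$.
Let $A$ be a contractive linear automorphism of a finite-dimensional
$\K$-vector space $E$ which has, among others, weights $v_1<\cdots<v_n$ with
\[
\gamma\,v_j>k\,v_{j-1}\quad\mbox{for $2\leq j\leq n$.}
\]
Then there is a group law on the manifold $E$, with neutral element $0$,
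making $(E,A)$ a $C^k$-Lie contraction group which is isomorphic, as a
contraction group, to
\[
(N,+)\times(\F\Lt^n,*)
\]
for some closed $A$-stable subgroup $N$ of $(E,+)$.
\end{prop}
\begin{proof}
The absolute value of $\K$ is trivial on $\F$. Take an adapted norm and
vectors $0\neq b_j\in E_{v_j}$. The vectors $A^ib_j$ with $i\leq0$ have
distinct norms $\geq\|b_j\|$. So they are linearly independent over $\F$
modulo the $\F$-subspace $B_j:=\{x\in E_{v_j}\colon\|x\|<\|b_j\|\}$. Choose
an $\F$-linear map $\lambda_j\colon E_{v_j}\to\F$ with $\lambda_j(b_j)=1$
which vanishes on $B_j$ and on $A^ib_j$ for all $i<0$. Define
$\Lambda_j\colon E\to\F\Lt$ and $\iota_j\colon\F\Lt\to E_{v_j}$ by
\[
\Lambda_j(x):=\sum_{i\in\Z}\lambda_j(A^{-i}x_{v_j})\,t^i,\qquad
\iota_j\Big(\sum_ic_it^i\Big):=\sum_ic_iA^ib_j.
\]
These maps are additive and intertwine $A$ with $t$. They satisfy
\begin{equation}\label{snow}
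|\Lambda_j(x)|\leq(\|x\|/\|b_j\|)^{1/v_j}\quad\mbox{and}\quad
\|\iota_j(f)\|=\|b_j\|\,|f|^{v_j}.
\end{equation}
Put $\Lambda:=(\Lambda_j)_j$ and $\iota(f):=\sum_j\iota_j(f_j)$. Then
$\Lambda\circ\iota=\id$. So $E$ is the topological direct sum of
$N:=\ker\Lambda$ and the image of~$\iota$. The product of the laws $+$ on
$N$ and $*$ on $\F\Lt^n$ is
\[
xy=x+y+\sum_{j=2}^n\iota_j\big(\eta_j(\Lambda x,\Lambda y)\big).
\]
By (\ref{snow}), the $j$-th summand is locally H\"older continuous of
exponent $\gamma v_j/v_{j-1}>k$. It is therefore $C^k$, by
Lemma~\ref{hoelder}. It takes values in $E_{v_j}$ and depends only on
components of smaller weight. The equation $xy=0$ can thus be solved for
the components of $y$ one after another, which shows that inversion is
$C^k$ too.
\end{proof}

\begin{example}\label{band}
Identify $(f_1,\ldots,f_n)\in\F\Lt^n$, where $f_a=\sum_if_{a,i}t^i$, with
the upper unitriangular $\Z\times\Z$-matrix having $f_{a,i}$ in position
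$(i,i+a)$. Entries beyond the $n$-th superdiagonal are ignored. Matrix
multiplication gives a triangular law with $\gamma=1$, namely
\[
\eta_j(f,g)=\sum_{a+b=j}\;\sum_{i\in\Z}f_{a,i}\,g_{b,i+a}\,t^i.
\]
Let $u_i:=(t^i,0,\ldots,0)$, the elementary matrix for the position
$(i,i+1)$. The iterated commutator of $u_0,\ldots,u_{n-1}$ is the
elementary matrix for $(0,n)$. So the group has class exactly~$n$. Taking
$k=1$ and $n=m$ in Proposition~\ref{build}, we see that in equal
characteristic the bound on the class in Theorem~A is attained for every
$L(\alpha)$.

If $n\geq2$, then $u_i$ and $u_j$ commute if and only if $|i-j|\neq1$. Each
open subgroup $V$ contains all $u_i$ with $i\geq3i_0$, for some $i_0$. The
centralizers in $V$ of the sets $\{u_{3i}\colon i_0\leq i\leq j\}$ decrease
strictly with $j$, as the elements $u_{3j+1}$ show. In a linear group this
cannot happen, since centralizers are cut out by subspaces of a matrix
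algebra. So no open subgroup is linear over any field.
\end{example}

\begin{example}\label{carry}
Identify $(\Z/p^n\Z)\Lt$ with $\F_p\Lt^n$ by writing each coefficient in
base~$p$. Addition becomes a triangular law with $\gamma=1$, in which
$\eta_j$ records the carries into the $j$-th digit. The group has exponent
$p^n$. So in characteristic $p$, the bound on the exponent in Theorem~A is
also attained in class $C^1$ for every $L(\alpha)$.
\end{example}

\noindent{\bf Proof of (b)$\Rightarrow$(c) in Theorem B.}
If (c) fails, then $\K$ has equal characteristic, $k$ is finite and
$w_m>kw_1$. Apply Proposition~\ref{build} to Example~\ref{band} with $n=2$,
$v_1=w_1$ and $v_2=w_m$. We obtain a $C^k$-Lie contraction group with
$L(\alpha)=A$ which is not linear. In fact, none of its open subgroups is
linear.\Punkt

\noindent{\bf Proof of Theorem D.}
The implication (b)$\Rightarrow$(a) is trivial. Recall that $\alpha$
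contracts compact sets uniformly \cite[Lemma~1.4]{Sie}. Thus the
$\alpha^n(U)$ form a basis of identity neighbourhoods, and each compact set
lies in some $\alpha^{-n}(U)$.

(a)$\Rightarrow$(c). The statement about the exponent is part of Theorem~A.
Since $U$ is compact and $C^1$-maps are locally Lipschitz, there are
$M\geq1$ and a ball $B\sub U$ of some radius $r$ around $1$ on which
(\ref{decay}) holds and
\[
\|\alpha^{-1}(x)\|\leq M\|x\|,\qquad\|uxu^{-1}\|\leq M\|x\|\quad
\mbox{for all $u\in U$.}
\]
Choose $n_0$ with $\alpha^{n_0}(U)\sub B$. If $C\geq n_0$ is large enough,
then
\[
\|uxu^{-1}\|\leq Me^{-(Cn-n_0)w_1}r<M^{-n}r
\]
for all $n\in\N$, $u\in U$ and $x\in\alpha^{Cn}(U)$. Hence
$\alpha^{-n}(uxu^{-1})\in B\sub U$.

(c)$\Rightarrow$(b). The group $G$ is locally pro-$p$, and thus nilpotent
by~\cite{NIL}. The terms of its upper central series are closed and
$\alpha$-stable. By \cite[Theorem~3.3]{SIM}, this series can be refined to
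one whose factors are simple contraction groups. These are abelian
$p$-groups, hence isomorphic to $\F_p\Lt$ with multiplication by $t$
\cite[Theorem~A]{SIM}. We obtain a central series
$G=G_1\triangleright\cdots\triangleright G_{n+1}=\{1\}$ of closed
$\alpha$-stable subgroups, and continuous equivariant surjective
homomorphisms $\pi_j\colon G_j\to\F_p\Lt$ with kernel $G_{j+1}$.

Give $G$ the left invariant ultrametric
\[
\delta(x,y):=\inf\{e^{-i}\colon i\in\Z,\ x^{-1}y\in\alpha^i(U)\},
\]
which $\alpha$ multiplies by $e^{-1}$. Call a map \emph{H\"older} if it is
H\"older continuous on bounded sets, with an exponent independent of the
set. This property is preserved by composition. For equivariant maps, it
suffices to check it near the identity. By (\ref{tame}),
\[
\delta(1,uxu^{-1})\leq e\cdot\delta(1,x)^{1/C}\quad
\mbox{for all $u,x\in U$.}
\]
The identities $(xy)^{-1}x'y'=y^{-1}(x^{-1}x')y\cdot y^{-1}y'$ and
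$x'x^{-1}=x(x^{-1}x')x^{-1}$ now show that multiplication and inversion are
H\"older. Each $\pi_j$ is Lipschitz, being an equivariant homomorphism
which is bounded on $G_j\cap U$.

Pick $z_j\in G_j$ with $\pi_j(z_j)=1$. For $c_i\in\{0,\ldots,p-1\}$, put
\[
\sigma_j\Big(\sum_{i\geq i_0}c_it^i\Big):=
\alpha^{i_0}(z_j)^{c_{i_0}}\,\alpha^{i_0+1}(z_j)^{c_{i_0+1}}\cdots.
\]
If $z_j\in\alpha^{-l}(U)$, then all factors of index $\geq i$ lie in
$\alpha^{i-l}(U)$. So the product converges, and $\sigma_j$ is an
equivariant Lipschitz section of $\pi_j$. The map
\[
\Phi\colon\F_p\Lt^n\to G,\qquad\Phi(f):=\sigma_1(f_1)\cdots\sigma_n(f_n)
\]
is an equivariant H\"older bijection. Its inverse is H\"older too, since
$f=\Phi^{-1}(x)$ is computed from $y_1:=x$ by the recursion
$f_j=\pi_j(y_j)$, $y_{j+1}=\sigma_j(f_j)^{-1}y_j$. Modulo $G_{j+1}$, the map
$\sigma_j$ is a homomorphism with central image. Hence $\Phi$ transports
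the multiplication of $G$ to a triangular law, of some H\"older
exponent~$\gamma$.

Given $k\in\N$, choose an integer $q\geq2$ with $\gamma q>k$. Let
$\K:=\F_p(\!(X)\!)$ with $|X|=e^{-1}$. Make $E:=\F_p\Lt^n$ a
finite-dimensional $\K$-vector space by letting $X$ act on the $j$-th factor
as multiplication by $t^{q^{n-j}}$. Multiplication by $t$ is then a
$\K$-linear map $A$, which has the single weight $v_j=q^{j-n}$ on the $j$-th
factor. So Proposition~\ref{build} applies. If we take $b_j=1$ in its
proof, then $\iota$ is the identity map and $N=\{0\}$. This
proves~(b).\Punkt

\section{Examples and open problems}\label{secex}

The first example shows that, in characteristic $p$, a Lie algebra with a
contractive automorphism need not come from a Lie contraction group. As in
\cite[1.2]{CON}, we assume $k\geq3$ when speaking of the Lie bracket.

\begin{example}\label{noint}
Let $\car(\K)=p>0$ and $0<|c|<1$. Let $\cg$ have the basis
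$x,y_0,\ldots,y_p$, where the $y_i$ span an abelian ideal $\cn$, and
$[x,y_i]=y_{i+1}$ for $i<p$, and $[x,y_p]=0$. Then
\[
\beta(x):=cx,\qquad\beta(y_i):=c^{p+1+i}y_i
\]
defines a contractive automorphism of $\cg$. We claim that for no $k\geq3$
is there a $C^k$-Lie contraction group with
$(L(G),L(\alpha))\cong(\cg,\beta)$.

Suppose there is one. The subgroup $G_2$ from Theorem~A has tangent space
$\cn$ and spread $(2p+1)/(p+1)<2$. By Proposition~\ref{coords} and the proof
of Theorem~B, it is algebraic with its weights as degrees. No weight is a
sum of two or more weights, so the polynomials $P_i$ in {\bf\ref{split}}
vanish and $G_2$ is abelian. For each $g\in G$ we have $g^p\in G_2$, and
hence
\[
(\Ad(g)|_\cn-\id)^p=\Ad(g^p)|_\cn-\id=0.
\]
Take a $C^k$-curve $g(\tau)$ with $g(0)=1$ and $g'(0)=x$. Dividing by
$\tau^p$ and letting $\tau\to0$, we get $(\ad x)^p|_\cn=0$. But
$(\ad x)^py_0=y_p$.
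\end{example}

Next, we show that (\ref{tame}) cannot be omitted from Theorem~D, using a
biadditive cocycle of the kind studied in~\cite{DEC}.

\begin{example}\label{wild}
For $f=\sum_if_it^i$ and $g=\sum_ig_it^i$ in $\F_p\Lt$, put
\[
\eta(f,g):=\sum_{i\in\Z}\sum_{l\geq1}f_i\,g_{i+2^l}\,t^{i+l}.
\]
This map is continuous and biadditive, and $\eta(tf,tg)=t\eta(f,g)$. So
$G:=\F_p\Lt^2$, with
\[
(f,z)(g,z'):=(f+g,\,z+z'+\eta(f,g))
\]
and with $\alpha$ the multiplication by $t$, is a locally compact
contraction group of exponent dividing $p^2$. Let $U:=\F_p[\![t]\!]^2$.
Conjugation by $(1,0)$ sends $(t^{2^l},0)\in\alpha^{2^l}(U)$ to
$(t^{2^l},t^l)\notin\alpha^{l+1}(U)$. Thus (\ref{tame}) fails, and
$(G,\alpha)$ is not a $C^1$-Lie contraction group over any local field of
characteristic~$p$.
\end{example}

Some differentiability assumption on the automorphism is needed in
Theorem~A, as the following variant of an example in \cite{CELL} shows.

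\begin{example}
Let $\K$ be perfect of characteristic $p$, and let $G$ be the analytic Lie
group of all $g\in\GL_2(\K)$ such that the entries of $g-1$ have absolute
value $<1$. Raising all entries to the $p$-th power is a bicontinuous
contractive automorphism of~$G$. It is analytic, but its inverse is not
differentiable. The group $G$ is neither nilpotent nor a torsion group.
\end{example}

Local fields of positive characteristic are not perfect, and for them we
leave the following question open.

\begin{problem}
Let $G$ be an analytic Lie group over a local field $\K$ of positive
characteristic which has a contractive automorphism as a topological group.
Is $G$ isomorphic, as a topological group, to the group of $\K$-points of a
unipotent algebraic group?
\end{problem}

\end{document}
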